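\documentclass[amsthm]{elsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\bf N}}
\newcommand{\Sy}{{\mathcal S}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\reg}{\operatorname{reg}}

\begin{document}
\begin{frontmatter}
\title{Block Regularization of Collisions at Conical Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the block regularizable collisions at which the Jacobi metric is asymptotic to a cone, in any dimension and without assumptions of symmetry or curvature. The map across an isolating block extends continuously if and only if the geodesics of the link refocus at time $\pi$. In that case its H\"older exponent equals that of the Jacobi metric in explicit regularizing coordinates. On a surface, a collision is therefore block regularizable exactly when the Jacobi metric is a smooth orbifold metric. For central forces we prove this without the conical hypothesis. In particular, the Kepler problem on a surface of revolution with smooth profile is block regularizable if and only if the cone angle is $4\pi/m$, with $m$ a positive integer, and the curvature is bounded near the pole.
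\end{abstract}

\begin{keyword}
Block regularization \sep Kepler problem \sep conical singularities \sep orbifolds
\end{keyword}
\end{frontmatter}

\section{Introduction}

How to continue the motion of a particle that falls into an attracting center is an old question of celestial mechanics. Levi-Civita \cite{LC} answered it for the Kepler problem by changing coordinates and time so that the singularity disappears from the equations. Easton \cite{E}, building on \cite{CE}, proposed a notion that requires no special coordinates. One surrounds the singularity with an isolating block and considers the map $\Psi$ that sends the entry point of an orbit to its exit point. The singularity is block regularizable if $\Psi$ extends to a diffeomorphism that is defined on the collision orbits too. A regularization of the first kind yields one of the second kind. This paper is about the converse.

McGehee \cite{McG} proved that the planar potential $-|x|^{-\alpha}$ is block regularizable precisely for $\alpha=2-2/m$, with $m$ a positive integer. Santoprete \cite{S} studied the Kepler problem on surfaces of revolution of constant positive curvature, with cone angle $2\pi\beta$ at the attracting pole. Using integrals of Runge--Lenz type, he showed that it is block regularizable precisely for $\beta=2/m$. The smooth surfaces of constant curvature are also treated in \cite{ADPV}. Extensions of the Hamiltonian flow were constructed by Knauf \cite{K02} for Kepler singularities with a smooth additional potential, and by Knauf and Krapf \cite{KK} and Knauf \cite{K24} for McGehee's exponents in every dimension. Saha and Stoica \cite{SS} obtained a continuous extension for the logarithmic potential. An extension can also be only finitely differentiable, as happens for simultaneous binary collisions \cite{MS,DD}. As far as we know, necessary conditions for smoothness have been found only for particular families of systems.

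Here we consider every system whose Jacobi metric is asymptotic to a cone at a power rate, together with its derivatives. The dimension, the link of the cone and the lower order terms are arbitrary. We show that $\Psi$ extends continuously if and only if all the geodesics of the link that leave a point meet again at time $\pi$. Our main result (Theorem \ref{main}) is that the extension then has exactly the same H\"older exponent as the Jacobi metric, written in explicit regularizing coordinates. Thus a block regularization exists only when a regularization in the manner of Levi-Civita exists. On a surface this means that the Jacobi metric is a smooth orbifold metric. In $\R^n$ it means, for example, that among the potentials asymptotic to $-\gamma/|x|$ the regularizable ones are exactly those of the form $F_1(x)/|x|+F_2(x)$ with $F_1,F_2$ smooth.

For central forces we need no asymptotic hypothesis. This settles the problem of \cite{S} on every surface of revolution with smooth profile (Theorem \ref{kepler}). The condition $\beta=2/m$ is equivalent to the existence of a $C^1$ extension. The extension is $C^\infty$ if the curvature is bounded near the pole, and otherwise it is $C^{1,1}$ but not $C^2$.

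Several ingredients come from elsewhere. For smooth conic metrics, the existence of polar coordinates and the role of geodesics of length $\pi$ in the link are due to Melrose and Wunsch \cite{MW}, so our continuity criterion is essentially implicit in their work. A related condition on the link appears in \cite{GW}. Our coordinates generalize the classical hodograph transformation and are close to Knauf's local Runge--Lenz coordinates \cite{K24}. Recovering the asymptotics of a metric from scattering data through an X-ray transform is a familiar idea for conic ends at infinity \cite{JS,GLT}, and the use of Abel's inversion for central forces is classical.

Sections 2 and 3 introduce the systems and the block. Section 4 describes the regularizing coordinates. In Section 5 we study the collision orbits and prove the continuity criterion. Section 6 contains the two estimates on the smoothness of $\Psi$, and Section 7 the main theorem and its consequences. Section 8 treats surfaces of revolution. The last section concerns orbifolds and the cases that remain open.

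\section{Equations of Motion}

Let $(Y,g_Y)$ be a closed connected Riemannian manifold of dimension $n-1\geq1$. On $(0,r_0)\times Y$, with points $(r,\omega)$, consider the cone metric $G_0=dr^2+r^2g_Y$. We call $r=0$ the \emph{tip}. A smooth function or tensor $u$ belongs to $\Sy^\lambda$ if
\[
|\nabla^ku|\leq C_k\,r^{\lambda-k}\qquad\text{for all }k\geq0\text{ and small }r,
\]
where the norm and the connection are those of $G_0$. No asymptotic expansion is required.

\begin{definition}
A metric $G$ is \emph{conical}, with \emph{link} $(Y,g_Y)$, if $G-G_0\in\Sy^\eps$ for some $\eps>0$. The coordinates $(r,\omega)$ are \emph{conformal} if $G=e^{2\varphi}G_0$. They are \emph{polar} if $G=dr^2+r^2g_r$ for a family of metrics $g_r$ on $Y$.
\end{definition}

For a Hamiltonian $H=\frac12|\xi|_g^2+V$, the level $H=h$ is the unit cotangent bundle of the Jacobi metric
\[
G=2(h-V)\,g,
\]
and the orbits on it are reparametrized geodesics of $G$. Suppose that $g$ is conical with link $(Y,g_Y)$, and that $V=-r^{-\alpha}U$ with $0<\alpha<2$ and $U-\gamma\in\Sy^\eps$ for a constant $\gamma>0$. Take $\sqrt{2\gamma}\,r^{1-\alpha/2}/(1-\alpha/2)$ as the new radial variable. Then, for every $h$, the metric $G$ is conical with link
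\begin{equation}\label{link}
\big(Y,(1-\alpha/2)^2g_Y\big).
\end{equation}
Block regularization does not involve the time parameter. Hence it suffices to study the geodesics of a conical metric $G$.

\section{An Isolating Block About Collisions}

The Hessian of $r^2/2$ with respect to $G_0$ is $G_0$, and the connections of $G$ and $G_0$ differ by $O(r^{\eps-1})$. So $(r^2)''\geq1$ along unit speed geodesics near the tip. It follows that the unit covectors over $\{r\leq r_1\}$ form an isolating block when $r_1$ is small. An orbit that enters the block either leaves it or reaches the tip after a finite length.

Let ${\bf b}^+$ and ${\bf b}^-$ be the closed sets of entry and exit points on the boundary. Let ${\bf a}^+\subset{\bf b}^+$ and ${\bf a}^-\subset{\bf b}^-$ consist of the points on collision and ejection orbits. By \cite{CE}, the map across the block
\[
\Psi:{\bf b}^+-{\bf a}^+\to{\bf b}^--{\bf a}^-
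\]
is a diffeomorphism.

\begin{definition}
The singularity is \emph{$C^s$ block regularizable} if $\Psi$ extends uniquely to a homeomorphism ${\bf b}^+\to{\bf b}^-$ which is of class $C^s$ together with its inverse. It is \emph{block regularizable} if this holds with $s=\infty$.
\end{definition}

Time reversal conjugates $\Psi$ to $\Psi^{-1}$, so the inverse needs no separate discussion. Near ${\bf a}^\pm$ we may replace ${\bf b}^\pm$ by other transversal sections, since this composes $\Psi$ with smooth diffeomorphisms. In particular the definition does not depend on the block. We denote the extension by $\Psi$ again.

For a continuous map $u$, its \emph{H\"older exponent} is
\[
\reg u=\sup\{s\geq0: u\in C^s\}.
\]
Thus $\reg u=\infty$ means that $u$ is smooth.

\section{A Geometric Description of the Flow}

We identify vectors and covectors on $Y$ by means of $g_Y$. Each $G$-unit covector is a positive multiple of a unique $G_0$-unit covector
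\[
\xi=\cos a\,dr+r\sin a\;e,\qquad 0\leq a\leq\pi,\quad e\in T_\omega Y,\quad|e|=1 .
\]
All the information about $G$ is contained in the function
\[
\Lambda=|\xi|_G^2 .
\]
If $\theta_0$ is the Liouville form on the $G_0$-unit covectors, the geodesic flow of $G$ is the Reeb flow of $\Lambda^{-1/2}\theta_0$.

Let $c$ be the geodesic of $Y$ with $c(0)=\omega$ and $\dot c(0)=e$. Set
\begin{equation}\label{coord}
q=r\cos a,\qquad\chi=c(a),\qquad p=r\sin a\;\dot c(a).
\end{equation}
The point $(q,\chi,p)$ lies in $X=\R\times T^*Y$, and $r^2=q^2+|p|^2$. The tip corresponds to
\[
\N=\{q=0,\ p=0\}\subset X .
\]

\begin{definition}
The link is \emph{refocusing} if, for every $\omega\in Y$, the point $\exp_\omega(\pi e)$ does not depend on the unit vector $e\in T_\omega Y$.
\end{definition}

A circle of length $2\pi b$, or a round sphere of radius $b$, is refocusing exactly when $1/b$ is an integer.

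\begin{lemma}\label{chart}
Formulas (\ref{coord}) define smooth coordinates on $\{a<\pi\}$, in which $\theta_0=dq+p\cdot d\chi$. If $Y$ is refocusing, then all its unit speed geodesics are $2\pi$-periodic, and (\ref{coord}) is a diffeomorphism of the whole energy manifold onto $\{0<r<r_0\}\subset X$.
\end{lemma}

\begin{proof}
The point $(\chi,p)$ is the image of $(\omega,r\sin a\;e)$ under the geodesic flow of $Y$ for the time $a/|p|=a/(r\sin a)$. This time is smooth on $\{a<\pi\}$ in both sets of variables, which gives the first claim. The geodesic flow on unit vectors preserves the Liouville form, so $\langle\dot c(a),d\chi\rangle=da+\langle e,d\omega\rangle$. Hence
\[
dq+p\cdot d\chi=\cos a\,dr+r\sin a\,\langle e,d\omega\rangle=\theta_0 .
\]

Let $Y$ be refocusing and put $\iota(\omega)=\exp_\omega(\pi e)$. This map is smooth, and reversing geodesics shows that it is an involution. Invariance of the Liouville form gives $(d\iota)^*\dot c(\pi)=e$ for all unit $e$. So $\iota$ is an isometry and $c(t+\pi)=\iota(c(t))$. In particular $c$ is $2\pi$-periodic. Moreover the flow for the time $a/|p|$ is $d\iota$ composed with the flow for the time $(a-\pi)/|p|$, and the latter time is smooth near $a=\pi$.
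\end{proof}

In canonical coordinates on $T^*Y$, the Reeb field of $\theta_0/k$ is given by $\dot\chi=k_p$, $\dot p=pk_q-k_\chi$, $\dot q=k-p\cdot k_p$. Take $k=\sqrt\Lambda$ and put $D=2\Lambda-p\cdot\Lambda_p$. Then $\dot q=D/(2\sqrt\Lambda)$, and the equations of motion become
\begin{equation}\label{ode}
\frac{d\chi}{dq}=A:=\frac{\Lambda_p}{D},\qquad
\frac{dp}{dq}=B:=\frac{p\Lambda_q-\Lambda_\chi}{D}.
\end{equation}

On $X-\N$ we write $u\in\Sy^\lambda$ if $|\pd_{q,p}^j\pd_\chi^ku|\leq C_{jk}r^{\lambda-j}$ for all $j,k$. The change of variables (\ref{coord}) commutes with the dilations of $r$ and of $(q,p)$. Therefore
\begin{equation}\label{symb}
\Lambda-1\in\Sy^\eps,\qquad D-2\in\Sy^\eps,\qquad A\in\Sy^{\eps-1},\qquad B\in\Sy^\eps .
\end{equation}
These estimates hold on $\{q\geq0\}$ for every link, and on all of $X-\N$ for a refocusing link. By time reversal, $q$ is increasing along all orbits near the tip in either case.

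We take $\eps<1$. After multiplying $G$ by a large constant and rescaling $r$, we may assume that (\ref{symb}) holds for $r\leq100$, with any prescribed finite number of the constants as small as we wish. Then $\chi$ varies little along orbits with $|q|\leq1$, and we can work in one chart of $Y$ at a time. Finitely many charts suffice, so all our estimates are uniform.

\section{Flow Near the Collision Set}

In the next two lemmas $q$ ranges over $[0,1]$ for a general link, and over $[-1,1]$ for a refocusing one.

\begin{lemma}\label{coll}
For each $\chi_0\in Y$ there is exactly one solution of (\ref{ode}) that tends to $(0,\chi_0,0)$ as $q\to0$, and every orbit that tends to the tip is of this kind. On these solutions $\chi-\chi_0$ and $p/q$ are $O(|q|^\eps)$, together with all their derivatives under $q\pd_q$ and $\pd_{\chi_0}$. The solutions fill a graph $p=P(q,\chi)$, with $|\pd_\chi^kP|\leq C_k|q|^{1+\eps}$.
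\end{lemma}

\begin{proof}
On an orbit that tends to the tip we have $|p|\leq|q|$, because $|B|\leq1$. Also $\chi$ has a limit $\chi_0$, because $A=O(|q|^{\eps-1})$. With $p=qz$, such orbits are the solutions with $|z|\leq1$ of
\[
\chi(q)=\chi_0+\int_0^qA(t,\chi,tz)\,dt,\qquad z(q)=\frac1q\int_0^qB(t,\chi,tz)\,dt .
\]
The two integrands, and all their derivatives in $(\chi,z)$, are $O(|t|^{\eps-1})$ and $O(|t|^\eps)$ respectively. So the right side is a smooth contraction in the supremum norm, and its fixed point depends smoothly on $\chi_0$. Differentiating the integral equations gives the bounds for the derivatives in $\chi_0$. The equations $q\pd_q\chi=qA$ and $q\pd_qz=B-z$ give the remaining bounds. Finally, $\chi_0\mapsto\chi(q)$ is $C^1$-close to the identity, so it is a diffeomorphism. This defines $P$.
\end{proof}

\begin{proposition}\label{polar}
Every conical metric has polar coordinates in which it is conical with the same link.
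\end{proposition}

\begin{proof}
Let $(r,\omega)$ be the point at arclength $R$ from the tip on the ejection orbit with limit $\chi_0$. We have $\dot q-1\in\Sy^\eps$. By Lemma \ref{coll}, $r/R-1$ and $\omega-\chi_0$ are then in $\Sy^\eps$ as functions of $(R,\chi_0)$. Hence $(\log R,\chi_0)\mapsto(\log r,\omega)$ is $C^1$-close to the identity. It is therefore a diffeomorphism between neighborhoods of the tip, and it pulls $G$ back to an element of $G_0+\Sy^\eps$. The $R$-curves are unit speed geodesics, so $G(\pd_R,\pd_{\chi_0})$ is independent of $R$, as in the Gauss lemma. Being $O(R)$, it vanishes.
\end{proof}

We straighten the collision orbits by setting $y=p-P(q,\chi)$. The quantity $\rho=|q|+|y|$ is comparable to $r$. Since the graph of $P$ is invariant, (\ref{ode}) becomes
\begin{equation}\label{str}
\frac{d\chi}{dq}=\tilde A(q,\chi,y),\qquad\frac{dy}{dq}=M(q,\chi,y)\,y,
\end{equation}
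where
\[
\tilde A=A(q,\chi,y+P),\qquad M=\int_0^1(B_p-P_\chi A_p)(q,\chi,ty+P)\,dt .
\]
From (\ref{symb}), Lemma \ref{coll} and the inequality $t^j(|q|+t|y|)^{\eps-1-j}\leq t^{\eps-1}\rho^{\eps-1-j}$ we obtain
\begin{equation}\label{strest}
|\pd_\chi^k\pd_y^j\tilde A|+|\pd_\chi^k\pd_y^jM|\leq C_{jk}\,\rho^{\eps-1-j}.
\end{equation}

Let $T(q_2,q_1)$ be the map that carries $(\chi,y)$ from $q=q_1$ to $q=q_2$. Solutions with $y=0$ are continued through $\N$. For $0<\delta\leq1$ put $\eta=y/\delta$. We call a family of maps depending on $\delta$ \emph{tame} if, written in the variables $(\chi,\eta)$, it is bounded with all its derivatives uniformly in $\delta$. Compositions of tame maps are tame.

\begin{lemma}\label{tame}
(i) The map $T(q_2,q_1)$ is continuous, also at $y=0$, and its inverse is $T(q_1,q_2)$. It changes $|y|$ by a factor between $1/2$ and $2$.

(ii) It is tame on orbit segments along which $|y|\leq10\delta$ and $\rho\geq\delta/10$.

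(iii) For $|\eta|\leq5$ and small $\delta$, the $\chi$-component $T^\chi$ of $T(1,\delta)$ satisfies $\pd_\eta T^\chi=O(\delta^\eps)$ and $|\pd_\chi T^\chi-\mathrm{Id}|\leq1/2$.
\end{lemma}

\begin{proof}
Both $\tilde A$ and $M$ are bounded by a small multiple of the integrable function $|q|^{\eps-1}$. This gives the bound on $|y|$ and the equicontinuity of solutions. Solutions with $y\neq0$ avoid $\N$. Those with $y=0$ solve an equation for $\chi$ whose Lipschitz constant is integrable. So solutions are unique, and (i) follows.

In the region of (ii), all derivatives in $(\chi,\eta)$ of the vector field $(\tilde A,M\eta)$ are $O(|q|^{\eps-1})$ by (\ref{strest}). Gronwall's inequality, applied to the successive variational equations, proves (ii).

For (iii), use the variational equation for $\chi$. The variation of $\eta$ is bounded by (ii), the integral of $|\tilde A_\chi|$ is small, and
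\[
\int_\delta^1|\tilde A_\eta|\,dq\leq C\delta\int_\delta^1q^{\eps-2}\,dq=O(\delta^\eps).\qedhere
\]
\end{proof}

\begin{theorem}\label{cont}
The tip of a conical metric is $C^0$ block regularizable if and only if the link is refocusing.
\end{theorem}

\begin{proof}
If $Y$ is refocusing, $T(1,-1)$ is a continuous extension of $\Psi$ with continuous inverse. It is unique because $\{y=0\}$ is nowhere dense.

Conversely, let $c$ be any unit speed geodesic of $Y$. Consider the orbit through the point with $a=\pi/2$, $\omega=c(0)$, $e=\dot c(0)$ and radius $r$. At that point $q=0$ and $\chi=c(\pi/2)$. By Lemma \ref{tame}(i), as $r\to0$ the exit point of this orbit converges to that of the ejection orbit with limit $c(\pi/2)$. By time reversal, its entry point converges to that of the collision orbit with limit $c(-\pi/2)$. If $\Psi$ extends continuously, $c(\pi/2)$ is thus determined by $c(-\pi/2)$. This says that $Y$ is refocusing.
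\end{proof}

\section{Smoothness of the Map Across the Block}

In this section $Y$ is refocusing, and we identify $\Psi$ with $T(1,-1)$. We extend $\Lambda$ by the value $1$ on $\N$. The interpolation inequality
\[
\|u\|_{C^s}\leq C\|u\|_{C^0}^{1-s/\ell}\|u\|_{C^\ell}^{s/\ell},
\]
with $\ell$ large, has two consequences that we use repeatedly.

(I1) If $u\in\Sy^0$ and $u=O(r^s)$, then $u\in\Sy^\lambda$ for all $\lambda<s$. To see this, rescale the dyadic shells to unit size.

(I2) Suppose that for all small $\delta$ there are smooth maps $u_\delta$ with $u-u_\delta=O(\delta^\lambda)$ and $\|u_\delta\|_{C^\ell}=O(\delta^{-\ell})$ for every $\ell$. Then $\reg u\geq\lambda$. To see this, sum the differences $u_\delta-u_{\delta/2}$ over dyadic $\delta$.

Cutting off near $\N$ and using (I2), we see that $\reg u\geq\lambda$ for $u\in\Sy^\lambda$ and $\lambda>0$. In particular, after decreasing $\eps$, we may assume $\eps<\reg\Lambda$.

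For $\chi\in Y$ and a unit vector $e\in T_\chi Y$ we write $\Lambda_{\chi,e}(q,t)=\Lambda(q,\chi,te)$. This is the restriction of $\Lambda$ to a plane in $X$.

\begin{lemma}\label{planes}
Suppose that the functions $\Lambda_{\chi,e}$ are uniformly bounded in $C^s$ near the origin. Then, for each $\lambda<s$, we can write $\Lambda=\Lambda^0+\psi$ with $\Lambda^0$ smooth on $X$ and $\psi\in\Sy^\lambda$. In particular $\reg\Lambda\geq s$.
\end{lemma}

\begin{proof}
Taylor's formula on each plane gives $\Lambda=\sum_{j<s}\Lambda_j+O(r^s)$ uniformly. Here $\Lambda_j$ is homogeneous of degree $j$ in $(q,p)$, bounded on $\{r=1\}$, and polynomial on each plane. We prove by induction that $\Lambda_j$ is smooth on $X$.

On the shell $1/2\leq r\leq2$ consider
\[
u_\delta(q,\chi,p)=\delta^{-j}\Big(\Lambda-\sum_{i<j}\Lambda_i\Big)(\delta q,\chi,\delta p).
\]
These functions converge uniformly to $\Lambda_j$ at the rate of a positive power of $\delta$. Their $C^\ell$ norms are $O(\delta^{-j})$ for every $\ell$. By interpolation they converge in every $C^\ell$ along dyadic $\delta$, so $\Lambda_j$ is smooth off $\N$.

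The smooth function $p\mapsto\Lambda_j(1,\chi,p)$ is a polynomial of degree at most $j$ on each line through $0$. Hence it equals its Taylor polynomial of degree $j$ at $0$. So, on $\{q>0\}$, $\Lambda_j$ is a polynomial in $(q,p)$ whose coefficients are smooth in $\chi$. The identity extends to all $q$, because both sides are polynomial on each plane. This completes the induction. Now take $\Lambda^0=\sum_{j<s}\Lambda_j$ and apply (I1).
\end{proof}

Fix $\lambda$ with $\eps\leq\lambda<\reg\Lambda$, and write $\Lambda=\Lambda^0+\psi$ as in the lemma. Let $T^0$ be the transition map from $q=-\delta$ to $q=\delta$ for the smooth system obtained from (\ref{ode}) by replacing $\Lambda$ with $\Lambda^0$. We express $T^0$ in the coordinates $(\chi,\eta)$ defined above. Put $\kappa=\eps^2/2$, and note that $\kappa$ does not depend on $\lambda$.

\begin{lemma}\label{compare}
On $|\eta|\leq2$ the map $T^0$ is tame, and $T(\delta,-\delta)-T^0=O(\delta^\lambda)$ in the variables $(\chi,\eta)$. The $\chi$-component of this difference is
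\[
\frac12\int_{-\delta}^\delta\psi_p(q,\chi,p)\,dq+O(\delta^{\lambda+\kappa}),
\]
where $(\chi,p)$ is the initial point.
\end{lemma}

\begin{proof}
In the variables $(\chi,p/\delta)$ the smooth vector field and all its derivatives are $O(1/\delta)$, on an interval of length $2\delta$. At $q=\pm\delta$ the changes between $(\chi,p/\delta)$ and $(\chi,\eta)$ are tame, by Lemma \ref{coll}. So $T^0$ is tame.

Let $A^0,B^0$ be the right sides of the smooth system. From (\ref{ode}),
\[
A-A^0=\tfrac12\psi_p+O(r^{\lambda-1+\eps}),\qquad B-B^0=O(r^\lambda).
\]
Along the orbits in question $|q|\leq r\leq C\delta$. Hence $r^{\lambda-1}\leq C\varpi(q)$, where $\varpi(q)=\delta^{\lambda-1}+|q|^{\lambda-1}$ has integral $O(\delta^\lambda)$ over $[-\delta,\delta]$. The smooth system is Lipschitz, so the two solutions differ by $O(\delta^\lambda)$. The equation for $p$ improves this to $O(\delta^{1+\lambda})$ in the $p$-component. This proves the second claim. It also shows that the difference in $\chi$ is
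\[
\frac12\int_{-\delta}^\delta\psi_p(q,\chi(q),p(q))\,dq+O(\delta^{\lambda+\eps}),
\]
where $(\chi(q),p(q))$ solves (\ref{ode}).

It remains to freeze the arguments. By (\ref{symb}), $\chi(q)-\chi=O(\delta^\eps)$ and $p(q)-p=O(\delta^{1+\eps})$. Where $|q|\geq\delta^{1+\eps/2}$, freezing changes the integrand by
\[
O\big((\delta^\eps+\delta^{1+\eps}/|q|)\,\varpi\big)=O(\delta^{\eps/2}\varpi).
\]
The integral of $\varpi$ over $|q|\leq\delta^{1+\eps/2}$ is $O(\delta^{\lambda+\eps/2}+\delta^{\lambda+\lambda\eps/2})$. Both contributions are $O(\delta^{\lambda+\kappa})$.
\end{proof}

\begin{proposition}\label{lower}
$\reg\Psi\geq\reg\Lambda$.
\end{proposition}

\begin{proof}
On $|y|\leq\delta$ define
\[
\Psi_\delta=T(1,\delta)\circ T^0\circ T(-\delta,-1).
\]
By Lemmas \ref{tame} and \ref{compare}, $\Psi_\delta$ is tame and $\Psi-\Psi_\delta=O(\delta^\lambda)$. Lemma \ref{tame}(ii), applied at the scale $|y|$, also gives
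\begin{equation}\label{conormal}
|\pd_\chi^k\pd_y^j\Psi|\leq C_{jk}|y|^{-j}\qquad(0<|y|\leq1).
\end{equation}
Patch $\Psi_\delta$ and $\Psi$ together with a cutoff in $y/\delta$ that equals $1$ for $|y|\leq\delta/2$ and $0$ for $|y|\geq\delta$. The resulting maps satisfy the hypotheses of (I2). Hence $\reg\Psi\geq\lambda$, and $\lambda<\reg\Lambda$ was arbitrary.
\end{proof}

The opposite inequality can hold only in suitable coordinates, since a coordinate change that is irregular at the tip can spoil $\Lambda$ without affecting $\Psi$.

\begin{proposition}\label{upper}
In conformal or polar coordinates, $\reg\Lambda\geq\reg\Psi$.
\end{proposition}

\begin{proof}
Take $0<s<\reg\Psi$ and $\eps\leq\lambda<\reg\Lambda$, and put $\mu=\min(s,\lambda+\kappa)$. We shall prove that $\reg\Lambda\geq\mu$. This suffices: if $\reg\Lambda$ is finite, we can choose $\lambda>\reg\Lambda-\kappa$ and conclude that $\reg\Lambda\geq s$.

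\emph{Step 1: the integrals of $\Lambda_p$ along lines.} Expand $T(1,\delta)$ to first order, and use Lemmas \ref{tame}(iii) and \ref{compare}. On $|y|\leq\delta$ the $\chi$-components of $\Psi$ and $\Psi_\delta$ satisfy
\begin{equation}\label{lin}
\Psi^\chi-\Psi_\delta^\chi=\frac12\,L\int_{-\delta}^\delta\psi_p(q,\chi_-,p_-)\,dq+O(\delta^{\lambda+\kappa}).
\end{equation}
Here $(\chi_-,p_-)$ is the point of the orbit at $q=-\delta$, and $L$ is the matrix $\pd_\chi T^\chi$ of Lemma \ref{tame}(iii), evaluated at $T^0\circ T(-\delta,-1)(\chi,y)$. Indeed, the term containing $\pd_\eta T^\chi$ is $O(\delta^{\lambda+\eps})$ and the quadratic remainder is $O(\delta^{2\lambda})$. Both $L$ and $L^{-1}$ are tame.

Convolve $\Psi^\chi$ in the variable $y$ alone, at the scale $\delta$, with a compactly supported smooth kernel of integral $1$ whose moments of orders $1,\dots,\lceil s\rceil$ vanish. The result is tame, by (\ref{conormal}) with $j=0$. It differs from $\Psi^\chi$ by $O(\delta^s)$, because $\Psi\in C^s$. Solve (\ref{lin}) for the integral, compose with the tame map $T(-1,-\delta)$, and add the integral of the smooth function $\Lambda^0_p$. We obtain
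\begin{equation}\label{xray}
\int_{-\delta}^\delta\Lambda_p(q,\chi,p)\,dq=E_\delta(\chi,p/\delta)+O(\delta^\mu)\qquad(|p|\leq\delta/4),
\end{equation}
where $E_\delta$ and all its derivatives are bounded uniformly in $\delta$.

\emph{Step 2: a Fourier estimate.} Let $\zeta$ be a fixed radial cutoff in the plane, equal to $1$ near the origin. Put
\[
W_{\chi,e}(\tau)=\iint\zeta\,(\Lambda_{\chi,e}-1)\,e^{-i\tau t}\,dq\,dt .
\]
Then $i\tau W_{\chi,e}$ is the same integral with $\zeta(\Lambda_{\chi,e}-1)$ replaced by its $t$-derivative. Let $\zeta_1$ be a cutoff supported in $(-1/4,1/4)$ and equal to $1$ near $0$. Split the integrand using the factor ${\bf 1}_{\{|q|\leq\delta\}}\,\zeta_1(t/\delta)$.

By (\ref{xray}), the part containing this factor is $O(\delta^{1+\mu}+(\delta\tau)^{-\ell})$ for every $\ell$. The other part is supported where $r$ is at least a constant times $\delta$, and it is smooth in $t$ for each $q$. After $\ell$ integrations by parts in $t$, it is $O(\delta^{-1}(\delta\tau)^{-\ell})$. Choose $\delta=\tau^{\nu-1}$ with $\nu>0$ small, and then $\ell$ large. This gives, uniformly in $(\chi,e)$,
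\begin{equation}\label{decay}
W_{\chi,e}(\tau)=O(\tau^{-2-\mu'})\quad\text{as }\tau\to+\infty,\qquad\text{for every }\mu'<\mu .
\end{equation}

\emph{Step 3: inversion.} Let $c$ be a unit speed geodesic of $Y$. It is $2\pi$-periodic by Lemma \ref{chart}. Define a function $u_c$ of $w=re^{i\vartheta}\in{\mathbb C}$, and an integer $j$, as follows:
\[
\begin{array}{lll}
u_c=e^{-2\varphi(r,c(\vartheta))}-1,&\quad j=0&\quad\text{in conformal coordinates},\\[1mm]
u_c=r^{-2}\big(|\dot c(\vartheta)|^2_{g_r}-1\big),&\quad j=2&\quad\text{in polar coordinates}.
\end{array}
\]
In the second line $\dot c$ is regarded as a covector. In the two cases $\Lambda$ equals $e^{-2\varphi}$ and $1+\sin^2a\,(|e|_{g_r}^2-1)$ respectively. So (\ref{coord}) gives
\begin{equation}\label{slice}
\Lambda_{c(\vartheta),\dot c(\vartheta)}(q,t)=1+t^j\,u_c\big((q-it)e^{i\vartheta}\big).
\end{equation}
The functions $u_c$ belong to $\Sy^{\eps-j}$ on the plane, uniformly in $c$. Let $v$ be the Fourier transform of the integrable function $\zeta u_c$. By (\ref{slice}),
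\[
W_{c(\vartheta),\dot c(\vartheta)}(\tau)=(i\pd_\tau)^j\big[v(-i\tau e^{i\vartheta})\big].
\]
As $\vartheta$ varies, this covers every direction in the frequency plane.

If $j=0$, then (\ref{decay}) says that $v(\xi)=O(|\xi|^{-2-\mu'})$ for every $\mu'<\mu$.

If $j=2$, then $v$ and $\nabla v$ vanish at infinity by the Riemann--Lebesgue lemma. Integrating (\ref{decay}) twice from infinity gives $v=O(|\xi|^{-\mu'})$ for $0<\mu'<\mu$. For multi-indices with $|k|=|k'|$, the function $\pd^k(w^{k'}\zeta u_c)$ is integrable, so $\pd^\ell v=O(|\xi|^{-\ell})$ for all $\ell$. Interpolation on dyadic annuli, as in (I1), yields $\pd^2v=O(|\xi|^{-2-\mu'})$ for every $\mu'<\mu$.

In both cases the Fourier transform of $\zeta(\Lambda_{\chi,e}-1)$ is $O(|\xi|^{-2-\mu'})$ on the whole plane, uniformly in $(\chi,e)$ and for every $\mu'<\mu$. Hence these functions are uniformly bounded in $C^{\mu'}$ for every $\mu'<\mu$. Lemma \ref{planes} gives $\reg\Lambda\geq\mu$.
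\end{proof}

\section{Block Regularization of the Vector Field}

Theorem \ref{cont} and Propositions \ref{polar}, \ref{lower} and \ref{upper} together prove our main result.

\begin{theorem}\label{main}
Let $G$ be a conical metric in any dimension $n\geq2$. The tip is $C^0$ block regularizable if and only if the link is refocusing. In that case
\[
\reg\Psi=\reg\Lambda,
\]
where $\Lambda$ is computed in polar coordinates, which always exist, or in conformal coordinates. In particular, the tip is block regularizable if and only if the link is refocusing and $\Lambda$ is smooth across $\N$. The equations of motion (\ref{ode}) are then smooth across $\N$.
\end{theorem}

We say that a metric on a punctured disc is a \emph{smooth orbifold metric} if, for some $m\geq1$, its lift to the $m$-fold cover extends to a smooth Riemannian metric on the disc.

\begin{corollary}\label{surf}
A conical metric on a surface is $C^0$ block regularizable if and only if its cone angle is $2\pi/m$, with $m$ a positive integer. It is block regularizable if and only if it is a smooth orbifold metric.
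\end{corollary}

\begin{proof}
The first claim is Theorem \ref{cont}. The geodesics of a smooth lift provide a smooth extension of $\Psi$.

Conversely, suppose that the tip is block regularizable, and use polar coordinates. The plane of $w=w_1+iw_2$ in (\ref{slice}) is the $m$-fold cover. On it, with $u=u_c$,
\[
G=dr^2+\frac{r^2d\vartheta^2}{1+r^2u}=|dw|^2-\frac{u}{1+r^2u}\,(w_1dw_2-w_2dw_1)^2 .
\]
By Theorem \ref{main} and (\ref{slice}), the functions $u_1=w_1^2u$ and $u_2=w_2^2u$ are smooth. Since $w_2^2u_1=w_1^2u_2$, their Taylor series are $w_1^2$ and $w_2^2$ times one and the same formal series. By Borel's lemma this is the Taylor series of a smooth function $\tilde u$. Then $r^2(u-\tilde u)$ is smooth and flat at the origin. Hence $u$ is smooth, and so is $G$.
\end{proof}

\begin{corollary}\label{eucl}
Let $H=\frac12|\xi|^2+V$ on $\R^n-\{0\}$, with $n\geq2$. Suppose $V=-|x|^{-\alpha}U(x)$, where $0<\alpha<2$ and $U-\gamma\in\Sy^\eps$ for a constant $\gamma>0$. At any energy, the collision is $C^0$ block regularizable if and only if $\alpha=2-2/m$ with $m$ an integer. In that case
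\[
\reg\Psi=\sup\big\{\lambda:\ U=F(x,|x|^{2/m})+O(|x|^{\lambda/m})\text{ for some polynomial }F\big\}.
\]
It is block regularizable if and only if, in addition, $U=F(x,|x|^{2/m})$ near the origin for some smooth function $F$. For $\alpha=1$ this means that $V=F_1(x)/|x|+F_2(x)$ with $F_1,F_2$ smooth.
\end{corollary}

\begin{proof}
By (\ref{link}) the link is the round sphere of radius $1-\alpha/2$, which gives the first claim. The coordinates are conformal, and $\Lambda=\gamma/(U+h|x|^\alpha)$. Regard $\chi$ as a unit vector of $\R^n$, and $p$ as a vector orthogonal to it. Up to constant factors,
\[
|x|^{2/m}=q^2+|p|^2,\qquad
x=\operatorname{Re}(q+i|p|)^m\,\chi-\operatorname{Im}(q+i|p|)^m\,\frac p{|p|}.
\]
Both are polynomial in $(q,p)$. So is $|x|^\alpha=(|x|^{2/m})^{m-1}$. Hence $\reg\Psi$ is the H\"older exponent of $U$ as a function on $X$. By (I1) and (I2), this exponent is at least the stated supremum.

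Conversely, let $U_j$ be a homogeneous Taylor term of $U$ along $\N$, as in Lemma \ref{planes}. By induction it is a limit of functions of $x$, so $U_j=|x|^{j/m}u_j(x/|x|)$. It is a homogeneous polynomial of degree $j$ on each plane. Therefore, on every great circle, $u_j$ is a combination of the modes $e^{\pm id\theta}$ with $d\geq0$ and $j-md\in\{0,2,4,\dots\}$.

The continuous functions on the sphere with this property form a closed $O(n)$-invariant space. That space is spanned by the spaces of spherical harmonics that it contains. Testing with $\operatorname{Re}(x_1+ix_2)^d$ shows that their degrees $d$ satisfy the same condition. So $U_j$ is a sum of terms $H_d(x)\,(|x|^{2/m})^{(j-md)/2}$, with $H_d$ a harmonic polynomial. This proves the formula.

If the supremum is infinite, Borel's lemma gives a smooth $F$ such that $U-F(x,|x|^{2/m})$ vanishes to infinite order. By (I1) this remainder is a smooth function of $x$, and it can be absorbed in $F$. For $m=2$, split $F$ into its even and odd parts in the last variable, and recall that a smooth even function of $t$ is a smooth function of $t^2$ \cite{W}.
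\end{proof}

For example, $V=-|x|^{-1}-|x|^{-k}$ with $0<k<1$ has $\reg\Psi=2(1-k)$. If $k>1/2$, the extension is continuous but not Lipschitz.

\section{The Kepler Problem on Surfaces of Revolution}

With rotational symmetry the conical hypothesis can be dropped. In this section the kinetic metric is $dr^2+f(r)^2d\theta^2$, where $r\in(0,r_0]$ is the distance from the pole. We assume only that $f>0$ and $V(r)<h$ are smooth on $(0,r_0]$, and that $\int_0dr/f=\infty$. The last condition holds for every surface of revolution in $\R^3$, since there $f\leq r$. The Jacobi metric is
\[
G=dR^2+J^2d\theta^2,\qquad J=f\sqrt{2(h-V)},\qquad dR=\sqrt{2(h-V)}\,dr .
\]

If critical points of $J$ accumulate at the pole, then so do circular orbits, and no block isolates the singularity. If $J$ is bounded below by a positive constant, then ${\bf a}^+$ has interior points, and $\Psi$ has no unique extension. So even $C^0$ block regularization requires that, near the pole,
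\begin{equation}\label{mono}
J'>0\qquad\text{and}\qquad J(0+)=0 .
\end{equation}
Under this condition we regard $\sigma=dR/dJ$ as a function of $J$.

\begin{theorem}\label{central}
The pole is block regularizable if and only if (\ref{mono}) holds, $\sigma$ is a smooth function of $J^2$ up to $J=0$, and $\sigma(0)$ is a positive integer. Equivalently, $G$ is a smooth orbifold metric.

If (\ref{mono}) holds and $\sigma$ has a limit $\sigma(0)\in(0,\infty]$, the pole is $C^0$ block regularizable if and only if $\sigma(0)$ is an integer.
\end{theorem}

\begin{proof}
Assume (\ref{mono}) and take the block $\{J\leq J_0\}$. Let $c$ now denote the angular momentum. Then $\Psi(\theta,c)=(\theta+\Gamma(c),c)$, where $\Gamma$ is odd and, for $c>0$,
\[
\Gamma(c)=2\int_c^{J_0}\frac{c\,\sigma(J)\,dJ}{J\sqrt{J^2-c^2}}
=2\int_0^{\arccos(c/J_0)}\sigma(c/\cos\vartheta)\,d\vartheta .
\]
As in \cite{McG,S}, $\Psi$ extends continuously exactly when $\Gamma(0+)=m\pi$ for an integer $m\geq0$. If $\sigma(0)$ exists, then $\Gamma(0+)=\pi\sigma(0)$. This proves the last claim.

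Suppose that $\Gamma(0+)=m\pi$. For both signs of $c$ we have, modulo $2\pi$,
\begin{equation}\label{gamma}
\Gamma(c)=m\pi-2m\arcsin(c/J_0)+c\,F(c^2),
\end{equation}
where
\[
F(x)=\int_x^{J_0^2}\frac{k(z)\,dz}{\sqrt{z-x}},\qquad k(J^2)=\frac{\sigma(J)-m}{J^2}.
\]
By \cite{W}, $\Psi$ is smooth exactly when $F$ is smooth up to $x=0$. Multiply $k$ by a cutoff that equals $1$ near $0$ and vanishes near $J_0^2$. This changes $F$ by a function that is smooth near $0$. Abel's formulas then read
\begin{equation}\label{abel}
F(x)=\int_0^\infty k(x+t)\frac{dt}{\sqrt t},\qquad
k(x)=-\frac1\pi\int_0^\infty F'(x+t)\frac{dt}{\sqrt t}\qquad(x>0).
\end{equation}
So $F$ is smooth up to $0$ if and only if $k$ is. The value $m=0$ is then excluded, because $\int_0\sigma\,dJ/J=\int_0dr/f$ diverges.

Finally, under the stated condition put $w=mJe^{i\theta/m}$. Then
\[
G=|dw|^2+\frac{(\sigma/m)^2-1}{|w|^2}\,(w_1dw_1+w_2dw_2)^2
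\]
is smooth in $w$. Conversely, a smooth orbifold metric is block regularizable.
\end{proof}

For example, $f=r$ and $V=\log r$ give $1/\sigma=1-1/(2h-2\log r)$. We recover the continuous extension of \cite{SS}, and we see that it is not smooth.

We now take the generalized gravitational potential of \cite{S}, namely $V=\gamma\Theta$ with $\gamma>0$ and $\Theta'=1/f^2$.

\begin{theorem}\label{kepler}
Let $f$ be smooth on $[0,r_0]$ and positive for $r>0$, with $f(0)=0$ and $f'(0)=\beta\geq0$. At every energy the following holds for the Kepler problem.

(i) If $\beta$ is not of the form $2/m$, with $m$ a positive integer, the pole is not even $C^0$ block regularizable.

(ii) If $\beta=2/m$ and $f''(0)=0$, the pole is block regularizable.

(iii) If $\beta=2/m$ and $f''(0)\neq0$, then $\Psi$ extends to a diffeomorphism of class $C^{1,1}$ that is not $C^2$.

Thus the pole is block regularizable if and only if $\beta=2/m$ and the Gaussian curvature $-f''/f$ is bounded near it.
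\end{theorem}

\begin{proof}
Differentiating $J$ gives
\[
\frac{dJ}{dR}=f'-\frac{\gamma}{2f\,(h-\gamma\Theta)}.
\]
If $\beta=0$, then $(1/f)'=o(\Theta')$. Hence $f|\Theta|\to\infty$ and $dJ/dR\to0$. Either (\ref{mono}) fails or $\sigma(0)=\infty$, and in both cases there is no $C^0$ block regularization.

Let $\beta>0$ and put $b=f''(0)/\beta$. Integrating the expansion of $1/f^2$ gives
\[
h-\gamma\Theta=\frac{\gamma E}{\beta^2r},\qquad E=E_0(r)+b\,r\log r,
\]
with $E_0$ smooth and $E_0(0)=1$. Put $f_1=f/(\beta r)$, which is smooth with $f_1(0)=1$. Then
\[
J^2=2\gamma r f_1^2E,\qquad\frac1\sigma=f'-\frac{\beta}{2f_1E}.
\]
So (\ref{mono}) holds and $\sigma(0)=2/\beta$, which proves (i). If $b=0$, both $\sigma$ and $J^2$ are smooth functions of $r$, and $J^2$ has nonzero derivative at $0$. Theorem \ref{central} gives (ii).

If $b\neq0$, the same formulas give
\[
k=k_0\log r+\text{const}+O(r\log^2r),\qquad k_0=-\frac{mb}{2\gamma}\neq0,
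\]
and the remainder keeps its order under repeated application of $r\pd_r$. Therefore $k'(z)\sim k_0/z$ and $k''(z)=O(z^{-2})$ as $z\to0$. By (\ref{abel}), $F'(x)\sim\pi k_0x^{-1/2}$ and $F''(x)=O(x^{-3/2})$. It follows that $cF(c^2)$ is $C^1$ with bounded second derivative, and that
\[
cF(c^2)=F(0)\,c+2\pi k_0\,c|c|+o(c^2).
\]
In view of (\ref{gamma}), this proves (iii).
\end{proof}

When the curvature is constant, (i) and (ii) are Theorem 5 of \cite{S}.

\section{A Note About Orbifolds}

On a smooth orbifold of revolution with a cone point of order $k$, the function $f$ extends to a smooth odd function with $f'(0)=1/k$. Theorem \ref{kepler} applies with $m=2k$. So the Kepler problem is block regularizable on every smooth orbifold of revolution, which removes the constant curvature hypothesis from Theorem 7 of \cite{S}.

In higher dimension, regularizable tips need not be orbifold points. The exact cone over a refocusing link has $\Lambda\equiv1$, so it is block regularizable. This includes the cone over any Zoll sphere whose geodesics have length $\pi$ (see \cite{B} for such metrics), although that cone is not flat. The smoothness of $\Lambda$ is what replaces the orbifold condition of Corollary \ref{surf}.

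Two questions remain open. First, Theorem \ref{main} determines the H\"older exponent of $\Psi$, but it does not say whether a finite exponent is attained. Second, without rotational symmetry we have used the conical hypothesis in an essential way. It excludes potentials whose leading term depends on the direction, as in the anisotropic Kepler problem \cite{D}. We do not know whether a singularity of that kind can ever be block regularizable.

\end{document}
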